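\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ImJ}{\operatorname{Im}J}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\begin{document}
\title[Complex Mahowald invariants and circle actions]{The complex Mahowald
invariant of the image of $J$ and semifree circle actions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
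We compute the complex Mahowald invariant of every element of the image of $J$
at odd primes, and of the generators in stems $4s-1$ at the prime $2$. The
invariant stays in the image of $J$, and we deduce that the redshift conjecture
of Botvinnik and Quigley fails at every prime and every positive height. We also
list all codimensions in which a homotopy sphere that is not a spin boundary can
carry a semifree circle action, removing an exception in a theorem of Joseph.
\end{abstract}

\maketitle

\section{Introduction}
Landweber's theorem \cite{L} says how often a power of $2$ can be divided by the
Euler class of the sign representation of $C_2$. The obstruction to one further
division is the Mahowald invariant \cite{BG}. Mahowald and Ravenel \cite{MR}
showed that the invariant of a power of $p$ is related to the image of $J$, and
that for $p\geq5$ the invariant of $\alpha_t$ contains $\beta_t$. Such examples
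support their conjecture that the Mahowald invariant raises chromatic height.

The same construction can be made for the circle group. It gives the complex
Mahowald invariant $M_\C$ of Ravenel \cite{R}. Botvinnik and Quigley \cite{BQ}
related $M_\C$ to semifree circle actions on exotic spheres and computed it in
low stems. They conjectured that it also raises height:
\begin{quote}
\emph{If $Y$ is a finite complex of type $n$ with a $v_n$-self map, and
$\gamma\in\pi_*Y$ is $v_n$-periodic with $\gamma\notin M_\C(\gamma)$, then every
element of $M_\C(\gamma)$ is $v_n$-torsion.}
\end{quote}
This is the complex case of the first assertion of the redshift conjecture in
\cite[\S1.2]{BQ}. We compute $M_\C$ on the odd-primary image of $J$ and find that
the conjecture is false; see Theorem \ref{thm:odd} and Corollary
\ref{cor:redshift}.

The calculation takes place in the $K$-theory of a suspension of $\CP^{m-1}_+$.
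A second calculation there settles a geometric question. Hsiang and Hsiang
\cite{HH} asked whether every exotic sphere has a smooth effective circle
action, and this is still open \cite{KQW}. For semifree actions on spheres that
bound spin manifolds, Schultz translated the question into homotopy theory; see
\cite{Jos}. Joseph \cite{Jos} removed the spin hypothesis when the codimension of
the fixed set is not divisible by $128$. Theorem \ref{thm:semifree} reduces the
question to spin boundaries in every codimension.

Our tools are classical. Balderrama, Hou and Zhang \cite{BHZ} used $K$-theory and
the Adams conjecture to compute Mahowald invariants of Burnside ring elements for
cyclic $p$-groups, and we follow that strategy for the circle. The link between
the circle transfer and Bernoulli numbers is well known; see Miller \cite{Mil}.
Constructing actions by surgery on the orbit space is due to Browder \cite{Br}.
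What is new is the valuation formula in Proposition \ref{prop:valuation} and the
choice of normal invariant in Proposition \ref{prop:exist}.

\subsection{Main theorems}
For $\gamma\in\pi_k^s$, the invariant $M_\C(\gamma)$ is a coset in
$\pi^s_{k+2(N-1)}$, where the integer $N=N(\gamma)\geq1$ is defined in Section
\ref{sec:def}. Let $p$ be odd and $q=2p-2$. The $p$-primary image of $J$ in stem
$qt-1$ is cyclic of order $p^{\nu(t)+1}$, where $\nu$ is the $p$-adic valuation.

\begin{theorem}\label{thm:odd}
Let $p$ be odd, $t\geq1$ and $0\leq a\leq\nu(t)$. Let $\gamma$ be $p^a$ times a
generator of the image of $J$ in stem $qt-1$. Let $j$ be the least positive
integer such that
\[ j+\nu(t+j)>a. \]
Then $N(\gamma)=(p-1)j+1$, so $M_\C(\gamma)$ lies in stem $q(t+j)-1$. It contains
an element of the image of $J$. The $e$-invariant of each of its elements has
order exactly $p^{\,j+\nu(t+j)-a}$.
\end{theorem}

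\begin{theorem}\label{thm:two}
Let $p=2$ and $s\geq0$. If $\gamma$ generates the image of $J$ in stem $8s+3$,
then $N(\gamma)=3$ and $M_\C(\gamma)$ contains a generator of the image of $J$ in
stem $8s+7$. If $\gamma$ generates the image of $J$ in stem $8s+7$, then
$\gamma\in M_\C(\gamma)$.
\end{theorem}

\begin{corollary}\label{cor:redshift}
For every prime $p$ and every $n\geq1$ there are a type $n$ complex $Y$ and a
$v_n$-periodic class $\gamma\in\pi_*Y$ such that $\gamma\notin M_\C(\gamma)$ and
$M_\C(\gamma)$ contains a $v_n$-periodic class.
\end{corollary}

A homotopy $n$-sphere fails to bound a spin manifold exactly when its index
invariant $\alpha\in KO_n$ is nonzero \cite{ABP}. This happens only for
$n\equiv1,2\pmod 8$.

\begin{theorem}\label{thm:semifree}
Let $n\geq9$ be congruent to $1$ or $2$ modulo $8$, and let $2\leq2m\leq n$.
There is a homotopy $n$-sphere with $\alpha\neq0$ and a smooth semifree circle
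action whose fixed set has codimension $2m$ if and only if
\[
\begin{cases}
m\text{ is even and }m\geq4 & \text{for } n\equiv1\pmod 8,\\
m\text{ is even} & \text{for } n\equiv2\pmod 8.
\end{cases}
\]
In these cases the fixed set can be taken to be the standard sphere with trivial
normal bundle.
\end{theorem}

Parts of Theorem \ref{thm:semifree} are known. Odd $m$ is excluded by a theorem
of Ono \cite{O}, and the examples for $n\equiv2$ go back to Bredon \cite{B}.
Schultz excluded $(n,m)=(9,2)$ in \cite{S1} and constructed circle actions with
$\alpha\neq0$ in every dimension $8l+1$ in \cite{S2}. Codimensions not divisible
by $128$ are the subject of \cite{Jos}. Our proof treats all codimensions
together.

\subsection{Notation}$\ $\\
$\pi_*^s$: the stable stems.\\
$T$, $L$: the circle group and its standard complex line, or the associated line
bundle over $\CP^\infty$.\\
$\CP^\infty_{-N}$: the Thom spectrum of $-NL$ over $\CP^\infty$.\\
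$DX$: the Spanier--Whitehead dual of $X$.\\
$\beta$: the complex Bott class.\\
$x$, $z$: the class $x=L-1$ and the series $z=\log(1+x)$, which the Chern
character identifies with $c_1(L)$.\\
$B_n$: the Bernoulli numbers, $z/(e^z-1)=\sum B_nz^n/n!$.\\
$\ph$: the Chern character of the complexification of a real bundle.\\
Spectra are $p$-complete whenever Mahowald invariants are discussed.

\subsection{Organization}
Section \ref{sec:prelim} recalls the definition of $M_\C$ and the results on the
image of $J$ that we use. Section \ref{sec:transfer} computes the $e$-invariant
of the circle transfer and the valuations of its coefficients. Section
\ref{sec:actions} constructs and obstructs semifree actions. The main theorems
are proved in Section \ref{sec:proofs}, and Section \ref{sec:remarks} compares
them with the real case.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The complex Mahowald invariant}\label{sec:def}
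Smash the cofiber sequence of $T$-spectra
\[ S^{-NL}\to S^0\to D(S(NL)_+) \]
with $ET_+$ and take fixed points. The last term is already free, so the Adams
isomorphism gives a cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma\CP^\infty_+\xrightarrow{\ \lambda_N\ }D(\CP^{N-1}_+)\longrightarrow
\Sigma^2\CP^\infty_{-N}.
\end{equation}
The unit of the middle term gives $\iota_N\colon S^0\to\Sigma^2\CP^\infty_{-N}$.
For $\gamma\in\pi_k^s$, let $N(\gamma)$ be the least $N\geq1$ with
$\iota_N\gamma\neq0$. Then $M_\C(\gamma)$ is the set of classes on the bottom
cell $S^{2-2N}$ that map to $\iota_N\gamma$ \cite{R,BQ}. For $\gamma\in\pi_*Y$
one smashes these spectra with $Y$.

Put $X_N=\Sigma^k\CP^{N-1}_+$, so that $\pi_kD(\CP^{N-1}_+)=\pi^0(X_N)$. Write
$\gamma\cdot1\in\pi^0(X_N)$ for the constant class with value $\gamma$, and $\pi$
for the projection of $X_N$ to its top cell. By \eqref{eq:cofiber},
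\begin{equation}\label{eq:criterion}
\begin{aligned}
\iota_N\gamma=0&\iff\gamma\cdot1\in\operatorname{im}\lambda_N,\\
\delta\in M_\C(\gamma)&\iff\gamma\cdot1-\pi^*\delta\in\operatorname{im}\lambda_N
\qquad(N=N(\gamma)).
\end{aligned}
\end{equation}

\subsection{Prior results on the image of $J$}
From now until the end of Section \ref{sec:transfer}, $k=2w-1$ with $w\geq2$
even. The spectrum $D(\CP^{N-1}_+)$ has no cells in positive dimensions, so its
homotopy in degree $2w-1$ equals its homotopy with $\Q_p/\Z_p$ coefficients in
degree $2w$. The Hurewicz map to complex $K$-theory therefore defines the
$e$-invariant
\[ e\colon\pi^0(X_N)\to(\Q_p/\Z_p)[x]/(x^N). \]
It satisfies $e(\gamma\cdot1)=e(\gamma)$ and $e(\pi^*\delta)=e(\delta)x^{N-1}$.

A class $\xi\in\widetilde K(\Sigma X_N)=\beta^w\Z[x]/(x^N)$ has a clutching map
$X_N\to U$, and hence gives $J(\xi)\in\pi^0(X_N)$. Adams \cite{A} computed its
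$e$-invariant from the Chern character of the Thom class. With a suitable global
sign, the result is
\begin{equation}\label{eq:adams}
e(J(\xi))=\sum_n\frac{B_n}{n}\operatorname{ch}_n(\xi).
\end{equation}
We also use the following consequences of the Adams conjecture; see \cite{A} and
\cite[Chapter V]{May}.

\begin{theorem}\label{thm:imJ}
For odd $p$, the localization of $SG$ at $p$ splits as
$\ImJ\times\operatorname{Cok}J$, and $J$ factors through the first factor. The
homotopy of $\ImJ$ is concentrated in degrees $qt-1$. There it is cyclic of order
$p^{\nu(t)+1}$, generated by $J(\beta^{(p-1)t})$, and $e$ is injective on it.

For $p=2$, the image of $J$ in stem $2w-1$ is generated by $J(\beta^w)$ if
$w\equiv2\pmod4$. If $w\equiv0\pmod4$, it has a generator with $e$-invariant
$B_w/2w$, and $e$ is injective on it.
\end{theorem}

\begin{corollary}\label{cor:top}
Let $p$ be odd and $y\in[X_N,\ImJ]$. If $e(y)\equiv0$ modulo $x^{N-1}$, then
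$y=\pi^*\delta$ for some $\delta\in\pi_*\ImJ$. If $e(y)=0$, then $y=0$.
\end{corollary}
\begin{proof}
Induct on $N$. The second assertion for $N-1$ shows that $y$ vanishes on
$X_{N-1}$, so $y$ comes from the top cell. If also $e(y)=0$, then $e(\delta)=0$
and so $\delta=0$.
\end{proof}

\section{The $e$-invariant of the circle transfer}\label{sec:transfer}

\subsection{The image of $\lambda_N$}
Define $b=\sum b_ix^i\in\Q[[x]]$ by
\[ b=\sum_{l\geq0}\frac{B_{w+l}}{w+l}\,\frac{z^l}{l!}. \]
Let $\Delta=d/dz=(1+x)\,d/dx$. Differentiating $1/x=1/(e^z-1)$ a total of $w-1$
times, and using that $w$ is even, gives
\begin{equation}\label{eq:laurent}
(w-1)!\,z^{-w}=b-\Delta^{w-1}(x^{-1}).
\end{equation}
We have $\Delta x^{-n}=-nx^{-n-1}-nx^{-n}$. Hence $\Delta^{w-1}(x^{-1})$ lies in
$x^{-1}\Z[x^{-1}]$, and its coefficient of $x^{-1}$ is $\pm1$.

\begin{lemma}\label{lem:lower}
Every class in the image of $\lambda_N$ in degree $2w-1$ has $e$-invariant $cb$
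for some $c\in\Z_p$.
\end{lemma}
\begin{proof}
The spectrum $KU\wedge\Sigma^2\CP^\infty_{-N}$ is the cofiber of
$(KU\wedge S^{-NL})^{hT}\to KU^{tT}$. So \eqref{eq:cofiber} induces in
$K$-homology the exact sequence
\[ 0\to\Z_p[[x]]/x^N\to\Z_p((x))/x^N\Z_p[[x]]\to\Z_p((x))/\Z_p[[x]]\to0. \]
Rationally, the spherical classes of degree $2w$ in the last two terms are the
multiples of $z^{-w}$.

Let $\theta\in\pi_{2w}\Sigma^2\CP^\infty_+$ have Hurewicz image
$c\,(w-1)!\,z^{-w}$ with $c\in\Q_p$. This image is integral, so $c\in\Z_p$ by
\eqref{eq:laurent}. Lift $\theta$ to a rational homotopy class of
$\Sigma^2\CP^\infty_{-N}$. The reduction of the lift to $\Q_p/\Z_p$ coefficients
comes from a class on $D(\CP^{N-1}_+)$ with Bockstein $\pm\lambda_N\theta$.
Therefore $e(\lambda_N\theta)$ is $\pm c\,(w-1)!\,z^{-w}$ modulo integral Laurent
series. By \eqref{eq:laurent} this is $\pm cb$.
\end{proof}

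\begin{lemma}\label{lem:upper}
The class $J(\beta^wL)$ lies in the image of $\lambda_N$, and its $e$-invariant
is $b$.
\end{lemma}
\begin{proof}
The $e$-invariant is given by \eqref{eq:adams}. Let $f\colon S^k\to U(n)$ be a
clutching map for $\beta^w$. It defines a $T$-map
$S^k_+\wedge S^{nL}\to S^{nL}$. Subtracting the projection gives a class
$y\in\pi_k^T(S^0)$ whose image in $\pi^0(X_N)$ is $J(\beta^wL)$. Both maps agree
on $S^k_+\wedge S^0$, so the Euler class $S^0\to S^{nL}$ annihilates $y$. Hence
$y$ comes from $\pi_k^T(S(nL)_+)$, and so from $\pi_k^T(ET_+)$, which is the
source of $\lambda_N$.
\end{proof}

\subsection{Valuations of the coefficients}
In this subsection $p$ is odd and $w=(p-1)t$. Let $\mathcal O\subset\Q_p[[x]]$ be
the ring of series $\sum a_ix^i$ with $\nu(a_i)\geq-i/(p-1)$ for all $i$. Let
$\mathfrak m$ be the ideal on which all these inequalities are strict. Then
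\[ \mathcal O/\mathfrak m=\F_p[[u]],\qquad u=x^{p-1}/p. \]
Put $g=z/x=\sum(-x)^n/(n+1)$ and $h=\Delta^wg=\sum_lB_{w+l}z^l/l!$.

\begin{lemma}\label{lem:gh}
The series $g$ and $h-B_w$ lie in $\mathcal O$. Modulo $\mathfrak m$ they are
$1+u$ and $u$.
\end{lemma}
\begin{proof}
We have $\nu(n+1)\leq n/(p-1)$, with equality only for $n=0$ and $n=p-1$. This
proves the claim about $g$.

Write $h=\sum h_ix^i$. For $1\leq i\leq p-1$, the coefficient $h_i$ is a
$p$-integral combination of $B_{w+1},\dots,B_{w+i}$, in which $B_{w+i}$ has
coefficient $1/i!$. By the theorems of von Staudt and Wilson, $h_i\in\Z_p$ for
$i<p-1$, and $h_{p-1}\equiv1/p$ modulo $\Z_p$.

Now let $i\geq p$. The operator $\Delta^w$ is an integral combination of the
operators $(1+x)^l(d/dx)^l$. So the coefficient of $x^i$ in $\Delta^wx^n$ is zero
for $n<i$, and is a multiple of $n!/i!$ for $n\geq i$. It therefore suffices to
show that
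\[ \nu\Big(\frac{n!}{i!\,(n+1)}\Big)>-\frac{i}{p-1}\qquad(n\geq i). \]
Let $s=\nu(n+1)$. If $s\leq1$, the left side is at least $-1$, which is enough.
Suppose $s\geq2$. If $n+1-p^{s-1}>i$, then this integer is a factor of $n!/i!$ of
valuation $s-1$, and the left side is again at least $-1$. Otherwise
$i\geq p^{s-1}(p-1)$, so $i/(p-1)\geq p^{s-1}>s$.
\end{proof}

\begin{proposition}\label{prop:valuation}
Let $i=(p-1)j$ with $j\geq1$. Suppose that $wb_l\in\Z_p$ for $0<l<i$. Then
\[ \nu(b_i)=-j-\nu(t+j). \]
\end{proposition}
\begin{proof}
By definition $(z\Delta+w)b=h$ and $wb_0=B_w$. Since $z\Delta=(1+x)g\cdot x\,d/dx$,
this becomes
\[ x\frac{db}{dx}=\frac{h-B_w-w(b-b_0)}{(1+x)g}. \]
Compare coefficients of $x^i$ and move the term $wb_i$ to the left. We find that
$(i+w)b_i$ is the coefficient of $x^i$ in
\[ \frac{h-B_w-\sum_{0<l<i}wb_lx^l}{(1+x)g}. \]
The sum in the numerator lies in $\mathfrak m$ by hypothesis. By Lemma
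\ref{lem:gh}, the fraction lies in $\mathcal O$ and reduces to $u/(1+u)$. The
coefficient of $u^j$ in this series is $\pm1$, so $\nu((i+w)b_i)=-j$. Finally,
$i+w=(p-1)(t+j)$.
\end{proof}

\section{Semifree actions and the $\alpha$-invariant}\label{sec:actions}

\subsection{Circle bundles}
Let $\eta$ be the generator of $KO_1$.

\begin{lemma}\label{lem:bundle}
Let $Z$ be a closed spin manifold and $\widetilde Z\to Z$ a principal $T$-bundle.
Give $\widetilde Z$ the spin structure induced from $Z$ and the invariant framing
of the fibers. Then $\alpha(\widetilde Z)=\eta\,\alpha(Z)$.
\end{lemma}
\begin{proof}
On spin bordism, the passage from $Z\to BT$ to $\widetilde Z$ is induced by the
transfer $\Sigma\CP^\infty_+\to S^0$. The image of the transfer in
$KO^{-1}(\CP^\infty)$ restricts to $\eta$ on a point. It equals $\eta\cdot1$
because $\widetilde{KO}{}^{-1}(\CP^\infty)=0$.
\end{proof}

Let $m$ be even and $k=n-2m\geq0$. Put $P=\CP^{m-1}$ and $X=D^{k+1}\times P$.

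\begin{lemma}\label{lem:glue}
Let $\phi\colon X'\to X$ be a homotopy equivalence of smooth manifolds that is a
diffeomorphism on the boundary, and put $Z=X'\cup_\partial(-X)$. Then $Z$ admits a
spin structure. For any such structure there is a homotopy $n$-sphere $\Sigma$
with $\alpha(\Sigma)=\eta\,\alpha(Z)$ and a semifree $T$-action that fixes a
standard $S^k$ with trivial normal bundle.
\end{lemma}
\begin{proof}
The manifold $Z$ is homotopy equivalent to $S^{k+1}\times P$. It is spin because
$m$ is even. Pull back the circle bundle $\widetilde X=D^{k+1}\times S^{2m-1}$
along $\phi$ to get $\widetilde X'$, and put
\[ \Sigma=\widetilde X'\cup(S^k\times D^{2m}). \]
This carries a semifree action with the stated fixed set. The map $\phi$ induces a
homotopy equivalence from $\Sigma$ to $\widetilde X\cup(S^k\times D^{2m})=S^n$.

The union $\widetilde Z=\widetilde X'\cup(-\widetilde X)$ is a circle bundle over
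$Z$. Attach $S^k\times D^{2m}\times[0,1]$ to $\widetilde Z\times[0,1]$ along a
bicollar of $S^k\times S^{2m-1}$ in one end. Since $m\geq2$, the spin structure
extends. The result is a spin bordism from $\widetilde Z$ to
$\Sigma\sqcup(-S^n)$. Now apply Lemma \ref{lem:bundle}.
\end{proof}

\subsection{Dimension $8l+1$}
Let $n=8l+1$. Then $X$ has dimension $8l$, and $k+1=2w$ with $w=4l+1-m$ odd. Put
$Y=X/\partial X=\Sigma^{2w}P_+$. Its reduced cohomology is $s\cdot\Z[z]/(z^m)$,
where $s$ has degree $2w$.

A normal invariant $f\in[Y,G/O]$ gives a normal map $\phi\colon X'\to X$ that is a
diffeomorphism on the boundary. Stably $TX'=\phi^*(TX\oplus\zeta)$, for a class
$\zeta\in\widetilde{KO}(Y)$ determined by $f$. We use Sullivan's theorem that the
map $G/O\to BSO_\otimes$ given by the spin orientation is split surjective at the
prime $2$ \cite[Chapter 5]{MM}. The Pontryagin character of this map is
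$\hat A(\zeta)^{\pm1}$, and products vanish in $\widetilde H^*(Y)$. So for every
$\xi\in\widetilde{KO}(Y)$ there is an $f$ such that
\begin{equation}\label{eq:sullivan}
\hat A(\zeta)-1=c\,\ph\xi\qquad\text{with $c$ an odd integer.}
\end{equation}

\begin{proposition}\label{prop:exist}
If $m\geq4$ is even, there is a homotopy equivalence $\phi\colon X'\to X$ as in
Lemma \ref{lem:glue} for which $\hat A(Z)$ is odd.
\end{proposition}
\begin{proof}
Let $\mathcal L$ be the Hirzebruch class. Modulo decomposables, its component in
degree $2j$ is $2^{j+1}(1-2^{j-1})$ times that of $\hat A$. Suppose that
\eqref{eq:sullivan} holds and write $\ph\xi=sF(z)$. We have
$\hat A(P)=(z/2\sinh(z/2))^m$ and $\mathcal L(P)=(z\coth z)^m$, and the term
$sz^i$ has $j=w+i$. It follows that $\hat A(Z)=c\,\hat a(\xi)$ and
$\sign Z=c\,\sigma(\xi)$, where
\begin{align*}
\hat a(\xi)&=\Res_{z=0}\,F(z)\,\big(2\sinh(z/2)\big)^{-m}\,dz,\\
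\sigma(\xi)&=\Res_{z=0}\big(2^{w+1}F(2z)-2^{2w}F(4z)\big)\coth^m z\,dz\\
&=\Res_{z=0}\big(2^wF(z)-2^{2w-1}F(2z)\big)\coth^m(z/2)\,dz.
\end{align*}

We evaluate these on two classes. Let $\xi_0$ be the pullback of a generator of
$\widetilde{KO}(S^{8l})$ from the top cell, so that $F=z^{m-1}$. Then
\[ \hat a(\xi_0)=1,\qquad\sigma(\xi_0)=2^{w+m}(1-2^{w+m-2}). \]
Let $\xi_1$ be the underlying real class of $\beta^wL$. Since $w$ is odd, it has
$F=2\sinh z$. Put $y=4\sinh^2(z/2)$. Then
\[ dy=F(z)\,dz,\qquad F(2z)=(y+2)F(z),\qquad\coth^2(z/2)=1+4/y. \]
As $y$ vanishes to second order, a residue in $z$ is twice the corresponding
residue in $y$. Hence $\hat a(\xi_1)=2\Res y^{-m/2}dy=0$, because $m\geq4$. Also
\[ 2\Res(1+4/y)^{m/2}dy=4m,\qquad 2\Res\,(y+2)(1+4/y)^{m/2}dy=4m^2, \]
which gives
\[ \sigma(\xi_1)=2^{w+2}m\,(1-2^{w-1}m). \]

For even $m\geq4$, the $2$-adic valuation of $m$ is at most $m-2$. So the
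valuation of $\sigma(\xi_1)$ is at most that of $\sigma(\xi_0)$. There are
therefore integers $c_0,c_1$, with $c_0$ odd, such that $\xi=c_0\xi_0+c_1\xi_1$
has $\sigma(\xi)=0$. This class has $\hat a(\xi)=c_0$.

Choose $f$ as in \eqref{eq:sullivan}. The manifold $X$ is simply connected of
dimension $8l$, so the obstruction to surgery relative to the boundary is
$\frac18\sign Z=0$. Surgery makes $\phi$ a homotopy equivalence and does not
change the Pontryagin numbers of $Z$.
\end{proof}

\begin{proposition}\label{prop:four}
If a homotopy $(8l+1)$-sphere $\Sigma$, with $l\geq1$, has a semifree circle
action whose fixed set has codimension $4$, then $\alpha(\Sigma)=0$.
\end{proposition}
\begin{proof}
The fixed set $F$ is also the fixed set of each $C_p$. By Smith theory it is an
integral homology sphere of dimension $8l-3$. Its normal bundle $E$ is a complex
plane bundle on which $T$ acts by scalars, and $c_1(E)=0$.

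Let $C$ be the complement of an open invariant tubular neighborhood of $F$. It is
simply connected by general position. Alexander duality shows that each fiber of
the sphere bundle $S(E)$ includes into $C$ by a homotopy equivalence. So $S(E)$ is
fiber homotopy trivial and has a section. Together with $c_1(E)=0$, this shows
that $E$ is trivial.

The orbit space $B=C/T\cup(F\times D^3)$ is then a closed smooth $8l$-manifold. By
the Gysin sequence, a fiber $S^2\subset F\times S^2$ includes into $C/T$ by a
homology equivalence. By Mayer--Vietoris, $B$ is a homology sphere. Thus $B$ is
spin, its only Pontryagin number is a multiple of its signature, and
$\hat A(B)=0$.

Homology spheres are stably parallelizable \cite{K}, and a framed manifold of
dimension $8l-3$ is a spin boundary \cite{ABP}. So $F=\partial W$ with $W$ spin.
The spin manifold $Z=C/T\cup(W\times S^2)$ is bordant to $B$ through
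$W\times D^3$, so $\hat A(Z)=0$. The circle bundle
$\widetilde Z=C\cup(W\times S^3)$ over $Z$ is spin bordant to $\Sigma$ through
$W\times D^4$. Lemma \ref{lem:bundle} gives $\alpha(\Sigma)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Put $w=(p-1)t$ and write $\gamma=cJ(\beta^w)$ with $\nu(c)=a$. Then
$e(\gamma)=cb_0$, and $\nu(b_0)=-\nu(t)-1$. Let $i_0$ be the least $i\geq1$ with
$p^ab_i\notin\Z_p$. Since $a\leq\nu(w)$, Proposition \ref{prop:valuation} applies
to every multiple $i$ of $p-1$ with $0<i\leq i_0$. Taking $j=a+1$ in it shows that
$i_0$ is finite.

Consider the class
\[ y=\gamma\cdot1-cJ(\beta^wL)=-cJ(\beta^wx)\in[X_N,\ImJ], \]
which has $e(y)=-c(b-b_0)$. By Lemma \ref{lem:upper}, $y$ and $\gamma\cdot1$
agree modulo the image of $\lambda_N$. If $N\leq i_0$, then $e(y)=0$. So $y=0$ by
Corollary \ref{cor:top}, and $\iota_N\gamma=0$.

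Now let $N=i_0+1$. Corollary \ref{cor:top} gives $y=\pi^*\delta$, where $\delta$
is in the image of $J$ and $e(\delta)=-cb_{i_0}\neq0$. The stem of $\delta$ is
$qt-1+2i_0$, so $i_0=(p-1)j$ for some $j$. By Proposition \ref{prop:valuation},
$j$ is the least positive integer with $j+\nu(t+j)>a$, and
$\nu(b_{i_0})=-j-\nu(t+j)$.

Suppose $\delta'$ is any class with
$\gamma\cdot1-\pi^*\delta'\in\operatorname{im}\lambda_N$. By Lemma
\ref{lem:lower} there is a $c'\in\Z_p$ such that
\[ cb_0-e(\delta')x^{i_0}=c'b\qquad\text{in }(\Q_p/\Z_p)[x]/(x^N). \]
The constant terms give $c'\equiv c$ modulo $p^{\nu(t)+1}$, so $\nu(c')=a$. The
top terms give $e(\delta')=-c'b_{i_0}$, which has order $p^{\,j+\nu(t+j)-a}>1$. In
particular $\delta'\neq0$. By \eqref{eq:criterion}, $\iota_N\gamma\neq0$, the
class $\delta$ lies in $M_\C(\gamma)$, and all elements of $M_\C(\gamma)$ have
$e$-invariants of the stated order.
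\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $w=4s+2$ and $\gamma=cJ(\beta^w)$ with $c$ odd. Here $b_0=B_w/w$ has valuation
$-2$, while $b_1=0$ and $b_2=B_{w+2}/(2(w+2))$. As above, $\gamma\cdot1$ agrees
with $-cJ(\beta^wx)$ modulo the image of $\lambda_N$.

Since $\widetilde{KO}(S^{2w+2})=0$, the real class underlying $\beta^wx$ vanishes
on $\Sigma^{2w}\CP^1_+$. On $\Sigma^{2w}\CP^2_+$ it therefore comes from the top
cell. So $\iota_2\gamma=0$, and on $X_3$ we have $-cJ(\beta^wx)=\pi^*\delta$ for
some $\delta$ in the image of $J$ with $e(\delta)=-cb_2$. This $\delta$ is a
generator by Theorem \ref{thm:imJ}. If $\iota_3\gamma$ were zero, Lemma
\ref{lem:lower} would give $cb_0=c'b$ modulo $x^3$. The constant term would force
$c'$ to be odd, and then $c'b_2\notin\Z_2$ would be a contradiction.

For $w=4s+4$, the $e$-invariant of a generator $\gamma$ is an odd multiple of
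$b_0/2$. This is not in $\Z_2b_0+\Z_2$, so $\iota_1\gamma\neq0$ by Lemma
\ref{lem:lower}. Thus $N(\gamma)=1$ and $\gamma\in M_\C(\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:redshift}]
By Theorems \ref{thm:odd} and \ref{thm:two}, at each prime there are classes
$\gamma\in\pi_k^s$ and $\delta\in M_\C(\gamma)$ in distinct positive odd stems,
both with nonzero $e$-invariant.

Such classes are nonzero in $\pi_*L_{K(n)}S^0$. Indeed, they are detected on the
$1$-line of the Adams--Novikov spectral sequence. That line is cyclic in each
degree, and its elements of order $p$ are Bocksteins of powers of $v_1$
\cite{MRW}. These Bocksteins are nonzero in $H^1(\mathbb G_n,(E_n)_*)$, because no
power of $v_1$ is divisible by $p$ in $(E_n)_*$ and $H^0(\mathbb G_n,(E_n)_*)$
vanishes in nonzero degrees. Classes in filtration $1$ cannot be hit by
differentials.

By \cite{HS}, $L_{K(n)}S^0$ is the limit of the $K(n)$-localizations of a tower of
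generalized Moore spectra $Y=S^0/(p^{r_0},v_1^{r_1},\dots,v_{n-1}^{r_{n-1}})$,
whose exponents tend to infinity. These localizations have finite homotopy
groups. So, far enough along the tower, the images $\gamma_Y,\delta_Y\in\pi_*Y$ are
nonzero $K(n)$-locally. Hence no power of a $v_n$-self map annihilates them.

Let $N=N(\gamma)$. The group $\pi_k\Sigma^2\CP^\infty_{-N}$ is a finitely generated
$\Z_p$-module, so $\iota_N\gamma$ is not divisible by $p^{r_0}$ for large $r_0$.
For large $r_1,\dots,r_{n-1}$, the map $S^0/p^{r_0}\to Y$ is as highly connected as
we wish. Therefore $\iota_N\gamma_Y\neq0$, while $\iota_{N-1}\gamma_Y=0$. It
follows that $\delta_Y\in M_\C(\gamma_Y)$, and $\gamma_Y\notin M_\C(\gamma_Y)$ for
degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semifree}]
If $m$ is odd, the sum of the weights at a fixed point is odd. The action then
does not lift to the spin structure, and $\alpha=0$ by \cite{O}.

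Let $n=8l+1$. Proposition \ref{prop:four} excludes $m=2$. For even $m\geq4$, apply
Lemma \ref{lem:glue} to the map of Proposition \ref{prop:exist}. It gives
$\alpha(\Sigma)=\eta\,\hat A(Z)\neq0$.

Let $n=8l+2$ and let $m$ be even. Take $X'=X\#\Sigma'$, where $\Sigma'$ is a
homotopy $(8l+1)$-sphere with $\alpha(\Sigma')\neq0$. Then
$Z=(S^{k+1}\times P)\#\Sigma'$. With the bounding spin structure on $S^{k+1}$, we
have $\alpha(Z)=\alpha(\Sigma')$. Lemma \ref{lem:glue} gives
$\alpha(\Sigma)=\eta\,\alpha(\Sigma')\neq0$.
\end{proof}

\section{A few remarks}\label{sec:remarks}

\begin{remark}[Comparison with the real invariant]
By Jones's inequality \cite{Jon,MR}, the classical Mahowald invariant at least
doubles the stem. In Theorem \ref{thm:odd} we have $j\leq\nu(t)+1$, so the complex
invariant adds at most $q(1+\log_pt)$ to the stem $qt-1$. At the prime $2$, the
complex invariant of a generator in stem $8s+3$ lies in stem $8s+7$, and the real
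one lies in stem at least $16s+6$. For $s\geq1$ these stems differ. So the
comparison of the two invariants in \cite[Theorem A(2)]{BQ} cannot be an equality
of cosets for these classes.
\end{remark}

\begin{remark}[Reduction to spin boundaries]
Fix $n$ and $m$. If Theorem \ref{thm:semifree} provides no example, every homotopy
sphere with a semifree action of codimension $2m$ is a spin boundary. Otherwise let
$\Sigma_0$ be an example. Take equivariant connected sums with $\pm\Sigma_0$ at
fixed points. This shows that $\Sigma$ has such an action if and only if
$\Sigma\#\Sigma_0$ has one with the same fixed set, and one of these two spheres is
a spin boundary.
\end{remark}

\begin{remark}
At the prime $2$ we have treated only the generators in stems $4s-1$. The complex
$e$-invariant is not injective on the $2$-primary image of $J$, and the remaining
classes need other methods. Our results do not decide the question of Hsiang and
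Hsiang, or the redshift conjecture for the classical Mahowald invariant.
\end{remark}

\end{document}
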